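# Whittaker averaging commutes with duality: a proof by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov, Braverman and Mirković proved that !-averaging and \*-averaging against a non-degenerate character agree in three situations. The hardest is Ngô's conjecture on conjugation-equivariant sheaves. We prove all three at once by a single change of variables near infinity in the unipotent group, with no Springer theory and no horocycle transform. The same proof extends the conjugation-equivariant case to all parabolic subgroups and, with small changes, to Premet subgroups. Both extensions were left open in their paper.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\ell\ne p$ be a prime. Write $D(X)=D^b_c(X,\overline{\mathbb Q}_\ell)$. All functors are derived. Let $\mathcal L$ be the Artin–Schreier sheaf on $\mathbb G_a$ attached to a non-trivial additive character.

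Let $G$ be a connected reductive group over $k$. Let $P=LU$ and $\bar P=L\bar U$ be opposite parabolic subgroups, with unipotent radicals $U$ and $\bar U$. Let $\chi:U\to\mathbb G_a$ be a linear character (see §2). It is called *non-degenerate* if $\chi|_{Q\cap U}\neq0$ for every conjugate $Q$ of $\bar P$ such that $Q\cap U\ne\{1\}$.

For a $G$-variety $X$, let $a:U\times X\to X$ be the action map, and put
$$\mathrm{Av}_!F=a_!(\chi^*\mathcal L\boxtimes F),\qquad \mathrm{Av}_*F=a_*(\chi^*\mathcal L\boxtimes F).$$
We omit the normalizing shift and twist, which are the same for both functors.

**Theorem A** ([BBM, Theorem 1.5], corrected version). *Let $\chi$ be non-degenerate and $F\in D(X)$. The natural map $\mathrm{Av}_!F\to\mathrm{Av}_*F$ is an isomorphism in each of the following cases.*

1. *$F$ is $\bar P$-equivariant.*
2. *$P$ is a Borel subgroup and $F$ is $\bar U$-equivariant.*
3. *$P$ is a Borel subgroup, $G$ acts on $X=G$ by left translation, and $F$ is equivariant under conjugation.*

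### Earlier work

Ngô conjectured (3) and proved it for $GL_n$. Theorem A is proved in [BBM] for $p$ larger than the Coxeter number. There, (1) and (2) follow from a short stabilizer argument on $G\times^{\bar P}X$. Part (3) needs a second, longer argument, with three steps.

- The horocycle transform followed by the transform in the opposite direction is identified with convolution by the Springer sheaf.
- By Borho and MacPherson's decomposition of that sheaf, $F$ is a direct summand of a complex coming from the horocycle space.
- On that space, a vanishing statement off the open cell and a change of the group action over the open cell reduce the problem to (2).

I know of no other proof of (3) for $\ell$-adic sheaves and general $G$. Later work such as [BD] quotes it from [BBM]. For $D$-modules over $\mathbb C$, Ginzburg [G, §1.6] proved algebraically that the averaging functor in (3) is exact, and he reports an unpublished proof by Raskin. Raskin [Ra] proved loop group analogues of (2).

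### What is new

We give one direct argument for all three parts. It consists of two short lemmas (§3) and one substitution (§4). From sheaf theory it uses only smooth base change and elementary properties of proper and finite direct images. For (1) and (2) alone, its length is comparable to that of the original proof. The simplification is that (3) needs no further argument, so the three steps above disappear.

The argument also proves more.

- Part (3) holds for every parabolic $P$. This answers the question in Remark 7 after [BBM, Theorem 1.5].
- In (1) and (3), it suffices that $\chi$ comes from a Richardson element (§5.1). Remark 6 there anticipates that the hypothesis on $\chi$ can be weakened.
- For large $p$, part (3) holds for every Premet pair (§5.2). This is [BBM, Conjecture 1.6(1)]. We do not address part (2) of that conjecture.

### Sources of the ideas

The last step of the proof is standard and also underlies [BBM]: a stalk vanishes if a symmetry fixing the point twists the sheaf by a non-trivial character. Conjugating a small neighbourhood of $1$ by a cocharacter goes back to Rodier [Ro] and Mœglin–Waldspurger [MW], and is used geometrically in [Ra]. Cancellation at infinity is the theme of the Katz–Laumon theorem on the Fourier kernel [KL] and, for $p$-adic groups, of the stable integrals of Lapid–Mao [LM].

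## 2. Notation and a uniform statement

We write pullbacks as substitutions. For example, $F(ux)$ is the pullback of $F$ under $(u,x)\mapsto ux$. In this notation $\mathcal L(f+g)\cong\mathcal L(f)\otimes\mathcal L(g)$. Gothic letters denote Lie algebras.

**Rescaling.** Choose a maximal torus $T\subset L$ and a Borel subgroup between $T$ and $P$. Let $e_\alpha:\mathbb G_a\to G$ be the root subgroups. Let $\gamma$ be the cocharacter of the adjoint torus that pairs to $0$ with the simple roots of $L$ and to $1$ with the other simple roots. Put $w(\alpha)=\langle\alpha,\gamma\rangle$.

For $s\in\mathbb G_m$, *rescaling* is the automorphism
$$g\mapsto g^s:=\gamma(s)^{-1}g\gamma(s),\qquad\text{so that}\qquad e_\alpha(z)^s=e_\alpha(s^{-w(\alpha)}z).$$
The roots of $\bar P$ have $w\le0$. Hence $(s,b)\mapsto b^s$ extends to a morphism $\mathbb A^1\times\bar P\to\bar P$, which sends $(0,1)$ to $1$.

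The roots of $U$ have $w\geq1$. Hence root coordinates identify $U$ with $\mathbb A^d$, with $1$ at the origin, in such a way that
$$u^s=(s^{-w_1}u_1,\dots,s^{-w_d}u_d),\qquad w_i\ge1. \tag{2.1}$$

**The character.** A *linear character* is a linear combination of the coordinates $u_i$ with $w_i=1$. Thus
$$\chi(u^s)=\chi(u)/s. \tag{2.2}$$
When $p$ exceeds the Coxeter number, $[U,U]$ is the product of the root subgroups with $w\ge2$ [ABS]. So these are exactly the characters considered in [BBM]. Sections 3 and 4 need no assumption on $p$.

On the open cell $U\bar P\cong U\times\bar P$, define $\hat\chi(ub)=\chi(u)$. Let $\xi\in\mathfrak g^*$ be the differential of $\hat\chi$ at $1$. It equals $d\chi$ on $\mathfrak u$ and vanishes on $\bar{\mathfrak p}$.

**Theorem B.** *Let $H$ be $\bar P$ or $\bar U$, and assume that*
$$\xi(\mathrm{Ad}(u)\mathfrak h)\ne0\quad\text{for every }u\in U\setminus\{1\}. \tag{$*$}$$
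*Let $X$ be a variety with a left action of $G$ and a commuting right action of $H$. Let $F\in D(X)$ satisfy $F(hxh^{-1})\cong F(x)$ on $H\times X$. Then $\mathrm{Av}_!F\to\mathrm{Av}_*F$ is an isomorphism.*

Lemma 1 below verifies $(*)$ in the cases we need. Theorem A then follows by these choices:

| Case | $H$ | Right action of $H$ on $X$ |
|---|---|---|
| (1) | $\bar P$ | trivial |
| (2) | $\bar U$ | trivial |
| (3), for any $P$ | $\bar P$ | right translation on $X=G$ |

## 3. Two lemmas

**Lemma 1.** *Let $\chi$ be non-degenerate. Then $(*)$ holds for $H=\bar P$. If $P$ is a Borel subgroup, it also holds for $H=\bar U$.*

*Proof.* The set $Z=\{g\bar P:\xi(\mathrm{Ad}(g)\mathfrak h)=0\}$ is closed in $G/\bar P$ and stable under rescaling. Suppose it contains $u\bar P$ with $u\in U\setminus\{1\}$. Then it contains the point $g\bar P=\lim_{s\to0}u^s\bar P$, which is fixed by rescaling. By (2.1), this point lies outside the open $U$-orbit. So its reduced stabilizer $R=U\cap g\bar Pg^{-1}$ is non-trivial and stable under rescaling.

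We have $R\subset gHg^{-1}$. For $H=\bar U$ this holds because the unipotent elements of a Borel subgroup lie in its unipotent radical. Hence $d\chi$ vanishes on $\operatorname{Lie}R$. Equivalently, $\chi|_R\in\mathfrak m^2$, where $\mathfrak m\subset k[R]$ is the ideal of $1$.

Grade $k[R]$ by $\deg u_i=w_i$. Then $\mathfrak m^2$ lies in degrees $\geq2$, while $\chi$ has degree $1$. So $\chi|_R=0$, contradicting non-degeneracy. ∎

The second lemma involves no group theory. It says that we may use the limits of $u^s$ as $s\to0$, for $u\neq1$, as the points at infinity of $U$. From now on, $j$ denotes the inclusion of the locus where the coordinate $s$ (or $r$, in the next proof) is non-zero.

**Lemma 2.** *Let $K\in D(U\times X)$, and let $\widetilde K=K(u^s,x)$ on $\mathbb G_m\times U\times X$. Suppose that $j_*\widetilde K\in D(\mathbb A^1\times U\times X)$ has zero stalk at every point $(0,u,x)$ with $u\ne1$. Then $\pi_!K\to\pi_*K$ is an isomorphism, where $\pi:U\times X\to X$ is the projection.*

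*Proof.* Every map below is the identity on $X$, which we omit from the notation. We first make the weights equal. Let $N\geq 1$ be a common multiple of the $w_i$, and define a finite map
$$\nu:U\to\mathbb A^d,\qquad \nu(u)=(u_1^{N/w_1},\dots,u_d^{N/w_d}).$$
Then $\nu(u^s)=\nu(u)/s^N$. Put $K'=\nu_*K=\nu_!K$.

Since $\mathbb P^d$ is proper, it suffices to show that the \*-extension of $K'$ to $\mathbb P^d$ vanishes on the hyperplane at infinity. Apply smooth base change along $\mathbb A^{1+d}\setminus0\to\mathbb P^d$, $(r,y)\mapsto[r:y]$. The claim becomes that $j_*\big(K'(y/r)\big)$ vanishes at the points $(0,y)$ with $y\ne0$.

Let $f:\mathbb A^1\times U\to\mathbb A^{1+d}$ be the finite map $f(s,u)=(s^N,\nu(u))$. By hypothesis, $j_*f_*\widetilde K=f_*j_*\widetilde K$ vanishes at those points. In the coordinates $(s,u^s)$ and $(r,y/r)$, the map $f$ is still the product of $s\mapsto s^N$ and $\nu$. Hence
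$$f_*\widetilde K\cong E(r)\otimes K'(y/r),$$
where $E$ is the direct image of $\overline{\mathbb Q}_\ell$ under $s\mapsto s^N$. The trace map makes $\overline{\mathbb Q}_\ell$ a direct summand of $E$. So $K'(y/r)$ is a direct summand of $f_*\widetilde K$, and the claim follows. ∎

## 4. Proof of Theorem B

The automorphism $(u,x)\mapsto(u^{-1},ux)$ of $U\times X$ identifies $\mathrm{Av}_!F\to\mathrm{Av}_*F$ with $\pi_!K\to\pi_*K$, where $K=\mathcal L(-\chi(u))\otimes F(ux)$. By (2.2),
$$\widetilde K=\mathcal L(-\chi(u)/s)\otimes F(u^sx).$$
Fix a point $z=(0,u_0,x_0)$ with $u_0\ne1$. By Lemma 2, it suffices to prove that $(j_*\widetilde K)_z=0$. We construct a substitution, depending on a parameter $t$, that fixes $z$, preserves $F(u^sx)$, and shifts the phase $\chi(u)/s$ at $z$ by a non-zero multiple of $t$.

**The substitution.** The Lie algebra $\mathfrak h$ is spanned by the velocities at $\tau=0$ of curves in $H$ of the form $e_\alpha(\tau)$ or $\mu(1+\tau)$, with $\mu$ a cocharacter of $T$. By $(*)$, one of these curves, say $\eta(\tau)$, satisfies
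$$\lambda:=\xi\big(\mathrm{Ad}(u_0^{-1})\,\eta'(0)\big)\neq0 .$$

Use coordinates $(t,s,u,x)$ on $Y=\mathbb A^1\times\mathbb A^1\times U\times X$, and put $h=\eta(st)$. Let $W\subset Y$ be the open set where $h$ is defined and $hu\in U\bar P$. It contains the whole divisor $s=0$. On $W$, write
$$hu=vb\qquad(v\in U,\ b\in\bar P),$$
and define
$$\Phi(t,s,u,x)=(t,s,v,x'),\qquad x'=b^s\,x\,(h^s)^{-1}.$$

Since $h$ and $b$ lie in $\bar P$, both $h^s$ and $b^s$ are regular on all of $W$, and they equal $1$ when $s=0$. So $\Phi:W\to Y$ is a morphism, and it is the identity on $s=0$.

The map $(t,s,u)\mapsto(t,s,v)$ has Jacobian determinant $1$ along $s=0$, and $x\mapsto x'$ is a family of automorphisms of $X$. After shrinking $W$ to a smaller neighbourhood of $s=0$, we may therefore assume that $\Phi$ is étale.

**It preserves $F(u^sx)$.** For $s\ne0$ we have
$$v^sx'=(vb)^s\,x\,(h^s)^{-1}=h^s\,(u^sx)\,(h^s)^{-1}.$$
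Since $h^s\in H$, the hypothesis on $F$ gives $F(v^sx')\cong F(u^sx)$ on $W\cap\{s\neq0\}$.

**It shifts the phase.** Since $u^{-1}hu=(u^{-1}v)b$, we have
$$\chi(v)-\chi(u)=\hat\chi\big(u^{-1}\eta(st)u\big)=st\cdot\xi\big(\mathrm{Ad}(u^{-1})\eta'(0)\big)+O\big((st)^2\big).$$
So the function $c=(\chi(v)-\chi(u))/s$ is regular on $W$. It equals $\lambda t$ on the line $\mathbb A^1\times\{z\}\subset W$.

**Conclusion.** Let $M$ be the pullback of $j_*\widetilde K$ to $Y$. The last two paragraphs give an isomorphism
$$\Phi^*M\cong M|_W\otimes\mathcal L(-c) \tag{4.1}$$
over $s\ne0$. By smooth base change, $M$ and $\Phi^*M$ are the \*-extensions of their restrictions to $s\neq0$. So is $M|_W\otimes\mathcal L(-c)$, because $\mathcal L(-c)$ is a local system on $W$. Therefore (4.1) holds on all of $W$.

Restrict (4.1) to the line $\mathbb A^1\times\{z\}$, which $\Phi$ fixes pointwise. For each cohomology group $A$ of $(j_*\widetilde K)_z$, we find that the constant sheaf $A$ on $\mathbb A^1$ is isomorphic to $A\otimes\mathcal L(-\lambda t)$. The latter sheaf has no non-zero global sections, because $\lambda\ne0$. So $A=0$.

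This proves Theorem B, and with it Theorem A. ∎

**Example.** For $G=SL_2$, take $u=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, $\chi(u)=y$ and $\eta(\tau)=\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)$. The substitution sends $y$ to $y/(1+sty)$. It changes the phase $y/s$ by $c=-ty^2/(1+sty)$, which equals $-ty^2$ at $s=0$.

## 5. Two extensions

This section is not needed for Theorem A. We assume here that $p$ is large with respect to $G$, and fix a non-degenerate invariant symmetric form $(\ ,\ )$ on $\mathfrak g$.

### 5.1. Richardson characters

Write $\xi=(e,\cdot)$ with $e\in\bar{\mathfrak u}$. The element $e$ is *Richardson* if its $\bar P$-orbit is dense in $\bar{\mathfrak u}$. In that case $Z_G(e)^\circ\subset\bar P$ [C, §5.2]. For comparison, non-degeneracy requires in addition that the whole centralizer lie in $\bar P$ [BBM, Lemma 1.3].

**Corollary C.** *If $e$ is Richardson, then $(*)$ holds for $H=\bar P$. Hence parts (1) and (3) of Theorem A hold for such $\chi$, for any $P$.*

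*Proof.* Suppose that $u\in U$ and $\xi\circ\mathrm{Ad}(u)$ vanishes on $\bar{\mathfrak p}$. Then it equals $\xi$, because both functionals restrict to $d\chi$ on $\mathfrak u$. So $u$ lies in $U\cap Z_G(e)$. This group is finite, since $U\cap\bar P=\{1\}$, and it is stable under rescaling. By (2.1), it is trivial. ∎

### 5.2. Premet pairs

Let $f\in\mathfrak g$ be nilpotent. Now let $\gamma$ be the cocharacter given by an $\mathfrak{sl}_2$-triple containing $f$, with grading $\mathfrak g=\bigoplus\mathfrak g_i$ and $f\in\mathfrak g_{-2}$. Choose $T$ to contain the image of $\gamma$, and put $\xi=(f,\cdot)$.

By $\mathfrak{sl}_2$-theory, $\operatorname{ad}f$ is injective on $\mathfrak g_{\ge1}$. In particular, the form $\xi([\cdot,\cdot])$ is symplectic on $\mathfrak g_1$. A Lagrangian subspace $\mathfrak a\subset\mathfrak g_1$ defines the *Premet pair* [P]
$$U=\exp(\mathfrak a\oplus\mathfrak g_{\ge2}),\qquad \chi=\xi\circ\log .$$

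**Theorem D.** *Let $(U,\chi)$ be a Premet pair, with $U$ acting on $G$ by left translation. Then $\mathrm{Av}_!F\to\mathrm{Av}_*F$ is an isomorphism for every conjugation-equivariant $F\in D(G)$.*

*Proof.* Define $w$ and $g^s$ using the new $\gamma$. Then (2.1) holds in exponential coordinates, so Lemma 2 applies. Equation (2.2) becomes $\chi(u^s)=\chi(u)/s^2$. We repeat §4 with $X=G$ and three changes.

*The open cell.* Let $\bar P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\le0}$. Choose a complement $\mathfrak a'$ to $\mathfrak a$ in $\mathfrak g_1$, and put $S=\exp(\mathfrak a')\bar P$. Multiplication identifies $U\times\exp(\mathfrak a')$ with $\exp(\mathfrak g_{\geq1})$, so $U\times S\to G$ is an open embedding. We use $US$ in place of $U\bar P$. The function $\hat\chi(ub)=\chi(u)$ on $US$ again has differential $\xi$ at $1$, because $\xi$ vanishes on $\mathfrak g_{\le1}$.

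*The curve.* Let $y_i\in\mathfrak g_i$, with $i\ge1$, be the lowest non-zero component of $\log u_0$. The component of $\mathrm{Ad}(u_0)f$ in degree $i-2$ is $[y_i,f]\ne0$. Hence $\xi\circ\mathrm{Ad}(u_0^{-1})$ is non-zero on $\mathfrak g_{2-i}\subset\mathfrak g_{\le1}$. So we obtain $\lambda\ne0$ for some curve $\eta(\tau)$ of the form $\mu(1+\tau)$, or $e_\alpha(\tau)$ with $w(\alpha)\le1$.

*The scale.* Put $h=\eta(s^2t)$, and write $hu=vb$ with $v\in U$ and $b=\exp(y)q$, where $y\in\mathfrak a'$ and $q\in\bar P$. Here $y$ is a regular function of $(s^2t,u)$ that vanishes when $s^2t=0$, so it is divisible by $s^2$. We have
$$b^s=\exp(y/s)\,q^s,\qquad h^s=\mu(1+s^2t)\ \text{ or }\ e_\alpha(s^{2-w(\alpha)}t).$$
Both are regular and equal $1$ at $s=0$.

The same formula therefore defines a map $\Phi$ that is étale near $s=0$, is the identity on $s=0$, and preserves $F(u^sx)$. It shifts the phase by $c=(\chi(v)-\chi(u))/s^2$. This function is regular and equals $\lambda t$ on $\mathbb A^1\times\{z\}$. The conclusion of §4 applies unchanged. ∎
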